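\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\class}{\mathcal{C}}

\title{Learnability and Power in Social Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kalai conjectured that a genuine aggregation of individual choices in a large society is never learnable from few examples. We prove this for all Paretian rules that aggregate choices menu by menu, taking ``genuine'' to mean that the power of each individual is negligible. Neither neutrality nor monotonicity is assumed. In particular, such a rule that is invariant under a transitive group of permutations of the individuals is learnable if and only if the number of individuals is polynomial in the number of alternatives.
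\end{abstract}

\section{Introduction}

This paper asks when the future choices of a society can be predicted from its past choices. There are $m$ alternatives and $n$ individuals, each with a fixed ranking of the alternatives. Whenever a menu is offered, every individual votes for her favorite alternative in it, and a rule selects one of the alternatives that received a vote. An observer knows the rule but not the rankings. We show that if polynomially many observed choices suffice for prediction, then some individual has voting power at least $1/\mathrm{poly}(m)$, however large the society is.

The question comes from Kalai \cite{Kal03}, who showed that the choices of one rational individual can be learned from $O(m)$ examples. In the discussion paper that preceded this article he conjectured that ``classes of choice functions that represent a genuine aggregation of individual choices in a large society are never learnable'' \cite[abstract]{Kal01}. This statement is informal, and the formalization that we prove is ours. We use the independence and Pareto axioms of Kalai and Mossel \cite{KM15}, and in the spirit of \cite{Kal04} we regard an aggregation as genuine when individual power is small. Our notion covers the rules that treat all individuals symmetrically, and also the rules under which no individual is likely to be pivotal.

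For symmetric rules the result says exactly what a large society is. Any society of polynomial size is learnable, simply because it has few profiles. We prove that no larger society is.

The proof has to work with almost no information about the rule, which may be different on every menu and may react to additional votes in any way. We construct a random profile under which many menus are contested at once. Tools from the analysis of Boolean functions then show that, if the outcomes on these menus carry little information in total, one of them is essentially decided by a small committee.

Subsections~\ref{related} and~\ref{example} review earlier work and give an example. Section~\ref{prelim} defines aggregators, learnability and power. Section~\ref{results} states the results, and Section~\ref{discussion} examines the assumptions. The proofs are in the appendix.

\subsection{Related literature}\label{related}

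McGarvey \cite{McG53} showed that pairwise majority voting generates every tournament, and Saari \cite{Saa89} that plurality voting generates every choice function, once there are enough voters. Kalai \cite{Kal04} extended McGarvey's theorem to neutral monotone rules with small Shapley--Shubik indices. Salant \cite{Sal07} studied how many examples are needed to learn the pairwise majority decisions of a small committee. Results on pairs cannot decide the conjecture, because there are fewer than $m^2$ pairs.

The closest result is that of Kalai and Mossel \cite{KM15}. They consider Paretian rules that are neutral, monotone and invariant under a transitive group of permutations of the individuals. They prove that every choice function arises when $n$ exceeds an unspecified function of $m$. This confirms the conjecture for those rules and those population sizes. We remove neutrality and monotonicity, replace symmetry by small power, and lower the required population to any superpolynomial size. Our conclusion is weaker than theirs, and it has to be: without neutrality some choice functions may never arise.

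Monotonicity is also absent from the Gaussian bounds of Mossel \cite{Mos10}, which control the joint outcomes of correlated votes as influences tend to zero. To give information here, they need a distribution under which all the outcomes are uncertain, and influences that are sufficiently small in terms of $m$. We do not use them. Our argument belongs to the line of work on influences and juntas started in \cite{KKL88,Fri98}. Friedgut's junta theorem gives a committee whose size is exponential in the total influence, whereas we need a polynomial bound. We obtain it by comparing different menus.

\subsection{A motivating example}\label{example}

Fix a priority order on the alternatives, with $a$ first and $a'$ second. Consider the rule that selects the alternative of highest priority among those that receive a vote. It treats all individuals alike. It does not generate every choice function: if $a$ is chosen from a menu, then $a$ is chosen from every submenu that contains it.

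The rule is nevertheless hard to learn. Let $Z_1,\dots,Z_n$ be distinct sets of the same size that contain neither $a$ nor $a'$. Let individual $j$ rank $Z_j$ at the bottom, and $a$ and $a'$, in either order, directly above $Z_j$. On the menu $Z_j\cup\{a,a'\}$ she votes for $a$ or $a'$, while everybody else votes for an element of $Z_j$. She therefore decides this menu, and her decision has no effect on the other $n-1$ menus. The $n$ outcomes can be set independently, and $n$ can be exponential in $m$.

The example relies on a single vote being decisive against the background of the other votes. This already fails for plurality. For a general rule we do not know which backgrounds make an election close. Moreover, the backgrounds on different menus cannot be chosen separately, since they come from the same rankings. These are the two difficulties that the proof addresses.

\section{Preliminaries}\label{prelim}

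In this section we define the three notions that the main theorem connects. Logarithms are to base $2$.

\subsection{Aggregators}

Let $X$ be a set of $m$ alternatives and let $[n]=\{1,\dots,n\}$ be the set of individuals. A \emph{menu} is a non-empty subset of $X$. A \emph{choice function} assigns to each menu one of its elements. A \emph{ranking} is a linear order on $X$, and a \emph{profile} $R$ consists of one ranking for each individual. The \emph{vote} of an individual on a menu $S$ is her highest ranked element of $S$. We write $x_S(R)\in S^n$ for the vector of votes.

\begin{definition}
An \emph{aggregator} $F$ consists of a function $f_S:S^n\to S$ for each menu $S$. It is \emph{Paretian} if $f_S(x)\in\{x_1,\dots,x_n\}$ for all $S$ and $x$. It is \emph{weakly anonymous} if each $f_S$ is invariant under some transitive group of permutations of $[n]$. The \emph{class} of $F$ is the set $\class(F)$ of all choice functions $S\mapsto f_S(x_S(R))$, where $R$ ranges over the profiles.
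\end{definition}

That the outcome depends only on the votes is the axiom called independence of rejected alternatives in \cite{KM15}. We assume no relation between the functions $f_S$ for different menus.

\subsection{Learnability}

Consider a sequence $(F_m)$ of aggregators, where $F_m$ has $m$ alternatives and $n(m)$ individuals. An observer sees the values of an unknown $c\in\class(F_m)$ on menus that are drawn independently from an unknown distribution. She must produce, with probability at least $1-\delta$, a function that agrees with $c$ on a new random menu with probability at least $1-\delta$. The sequence is \emph{learnable} if a number of examples polynomial in $m$ and $1/\delta$ always suffices. No limit is placed on her computations.

We use the following standard facts about a finite class $\class$ of Natarajan dimension $d$ (see \cite{Nat89} and \cite[Chapters 2 and 29]{SB14}). First, $O(\delta^{-1}\log(|\class|/\delta))$ examples suffice. Second, $\Omega(d)$ examples are necessary for a small constant $\delta$. Third, with at most $2^m$ arguments and $m$ values, $|\class|\le(2^m m^2)^d$. Put
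\[
 H(F)=\lceil\log|\class(F)|\rceil .
\]
It follows that $\Omega(H(F)/m)$ examples are necessary, and that \emph{$(F_m)$ is learnable if and only if $H(F_m)$ is bounded by a polynomial in $m$}.

\subsection{Power}

A \emph{$k$-split menu} is a menu $S$ together with an ordered partition into two sides $S^0$ and $S^1$ of $k$ elements each. Its \emph{outcome function} $g:S^n\to\{0,1\}$ gives the side on which $f_S(x)$ lies. For $t\in[0,1]$ let $p_t$ be the distribution on $S$ that gives probability $t/k$ to each element of $S^1$ and $(1-t)/k$ to each element of $S^0$. A subscript $t$ indicates that the votes are independent with distribution $p_t$.

\begin{definition}
The \emph{weight} of a committee $J\subseteq[n]$ at a split menu is
\[
 w(J)=\int_0^1\Var_t\bigl(\E_t[g\mid x_J]\bigr)\,dt ,
\]
where $x_J=(x_i)_{i\in J}$. The \emph{power} $\psi_i$ of individual $i$ at the split menu is her Shapley value in the cooperative game $w$.
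\end{definition}

The weight measures how much the votes of a committee reveal about the outcome. Dividing a variance by the Shapley value is due to Owen \cite{Owe14}. Drawing $t$ uniformly is the homogeneity model of Straffin \cite{Str77}. Call $i$ \emph{pivotal} at $x$ if she can change $g(x)$ by changing her vote.

\begin{proposition}\label{power}
At every split menu the following hold.
\begin{enumerate}
\item $w(J)\le\sum_{i\in J}\psi_i$ for every committee $J$.
\item If the aggregator is weakly anonymous, then $\psi_i\le 1/n$ for all $i$.
\item $\psi_i\le\int_0^1\P_t(i\text{ is pivotal})\,dt$.
\end{enumerate}
\end{proposition}

For a monotone rule on two alternatives, the last integral is the Shapley--Shubik index. Lower bounds on $\psi_i$ are thus also lower bounds on the natural extension of that index to larger menus.

\section{Learnable aggregators}\label{results}

\subsection{Concentration of power}

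The main result holds for each single aggregator, and its bounds do not involve $n$.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $F$ be a Paretian aggregator on $m\ge C$ alternatives, let $H=H(F)$, and let $2\le k\le m/2$. Then the fraction of $k$-split menus at which every individual has power less than $H^{-C\log k}$ is at most
\[
 H^{C\log k}\left(\frac{Ck\log k}{m}\right)^{k/(C\log k)} .
\]
\end{theorem}

If $H$ is polynomial in $m$ and $k$ is a large constant, the second factor outweighs the first. This gives the form of Kalai's conjecture announced in the introduction.

\begin{theorem}\label{kalai}
Let $(F_m)$ be a learnable sequence of Paretian aggregators. There are constants $k$ and $c$ such that, for all large $m$, at all but a fraction $1/m$ of the $k$-split menus some individual has power at least $m^{-c}$.

In particular, a sequence of Paretian aggregators is not learnable if its largest individual power decreases faster than every inverse polynomial in $m$.
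\end{theorem}

\subsection{The size of a learnable society}

For symmetric rules, learnability turns out to depend only on the number of individuals.

\begin{corollary}\label{symmetric}
A sequence of weakly anonymous Paretian aggregators is learnable if and only if $n(m)$ is bounded by a polynomial in $m$.
\end{corollary}

When power is exponentially small, the number of examples needed is nearly exponential.

\begin{corollary}\label{large}
Let $F$ be a Paretian aggregator under which every individual has power at most $2^{-m}$ at every split menu. Then learning $\class(F)$ requires $2^{\Omega(m/\log^3m)}$ examples. This applies to every weakly anonymous Paretian aggregator with $n\ge2^m$.
\end{corollary}

\section{Discussion}\label{discussion}

\subsection{The meaning of genuine aggregation}

One might call an aggregation genuine as soon as every individual is sometimes pivotal. Under this reading the conjecture is false. Let society follow individual $1$, except when all the others cast the same vote, in which case it follows them. This rule is Paretian and neutral, and for $n\ge3$ everybody is sometimes pivotal. The others all vote for $a$ exactly when $a$ is the greatest element of the menu in the intersection of their rankings. The social choice function is therefore determined by one ranking and one partial order, so that $H\le2m^2$ for every $n$.

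\subsection{The axioms}

The Pareto condition cannot be weakened to unanimity. Consider the rule that follows a unanimous vote and otherwise selects the first element of the menu in a fixed order. It is anonymous, but the intersection of all rankings determines its choices, so that $H\le m^2$.

Rules that use more than the top choices can also be learnable for every $n$. For example, the Borda rule generates only $2^{O(m^3)}$ choice functions \cite{KM15}.

\subsection{Ties}

Suppose that a weakly anonymous rule selects a non-empty set of winners, each of which has received a vote. Breaking ties by a fixed order gives a weakly anonymous Paretian aggregator whose class is no larger. This step may destroy neutrality, which we do not need. Corollary~\ref{symmetric} thus holds for set-valued rules as well.

\subsection{The quantitative bounds}

Corollary~\ref{symmetric} locates the boundary of learnability exactly, but we do not determine the number of examples needed beyond it. We do not know whether the factors $\log k$ in Theorem~\ref{main} can be removed, or whether the bound in Corollary~\ref{large} can be raised to $2^{\Omega(m)}$.

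\appendix

\section{Overview of the appendix}

The proof of Theorem~\ref{main} has three ingredients.

\textit{Contested menus:} By the Pareto condition, each split menu has a value of $t$ at which both sides win with probability $1/2$. In a large family, many menus have nearly the same value. Appendix~\ref{ranking} constructs one random ranking that realizes all of these values exactly.

\textit{Stability:} Under this distribution each menu has a small random set of voters who can change their votes on it without affecting the other menus, as in Subsection~\ref{example}. At most $H$ of these sets can be decisive at one profile. Most outcomes are therefore stable under small changes of the votes.

\textit{Prediction:} The outcomes have joint entropy at most $H$, so one of them is predicted well by the others. By hypercontractivity, a small group of uninfluential voters rarely changes two outcomes at once. When it changes only the predicted outcome, the prediction is wrong either before or after the change. An isoperimetric inequality then shows that the uninfluential voters together account for little of the variance. The remaining voters form a small committee of considerable weight.

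Appendix~\ref{tools} contains the two inequalities, and Appendix~\ref{proofs} puts the argument together.

\section{Preliminaries}\label{tools}

\subsection{The Efron--Stein decomposition}

A real function $g$ on a finite product probability space has an orthogonal decomposition $g=\sum_Tg_T$, indexed by the sets $T$ of coordinates, such that $\E[g\mid x_J]=\sum_{T\subseteq J}g_T$ for all $J$ \cite[Section 8.3]{OD14}. If $x'$ is obtained from $x$ by resampling the coordinates in $Q$, then
\begin{equation}\label{resample}
 \E\bigl[(g(x)-g(x'))(h(x)-h(x'))\bigr]=2\sum_{T\cap Q\ne\emptyset}\E[g_Th_T].
\end{equation}
Let $y$ be obtained from $x$ by keeping each coordinate independently with probability $\rho$ and resampling it otherwise. The function $N_\rho g(x)=\E[g(y)\mid x]$ equals $\sum_T\rho^{|T|}g_T(x)$.

\begin{proof}[Proof of Proposition~\ref{power}]
Put $d(T)=\int_0^1\E_t[g_T^2]\,dt\ge0$, where the decomposition is taken with respect to $p_t$. Then $w(J)=\sum_{\emptyset\ne T\subseteq J}d(T)$, so the Shapley value is $\psi_i=\sum_{T\ni i}d(T)/|T|$. This gives the first claim. The $\psi_i$ sum to $w([n])\le1/4$, and they are equal under weak anonymity, which gives the second. Finally, $\psi_i\le\sum_{T\ni i}d(T)$. By \eqref{resample}, $2\sum_{T\ni i}\E_t[g_T^2]$ is the probability that resampling the vote of $i$ changes $g$. This gives the third claim.
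\end{proof}

\subsection{An isoperimetric inequality}

The following lemma is a variant of Talagrand's inequality \cite{Tal93}, in the robust form introduced in \cite{KMS18}. We need it for arbitrary product spaces, and give a proof by the semigroup method of \cite{Led94}; see also \cite{BG99}.

\begin{lemma}\label{iso}
Let $\omega$ be a random point of a finite product probability space $\Omega$, and let $\omega^b$ be obtained by resampling its coordinate $b$. For all $g:\Omega\to\{0,1\}$ and $W\subseteq\Omega$,
\[
 \Var g\le2\Bigl(\P(W)\sum_b\P\bigl(g(\omega)\ne g(\omega^b)\bigr)\Bigr)^{1/2}
 +\sum_b\P\bigl(g(\omega)\ne g(\omega^b),\ \omega\notin W,\ \omega^b\notin W\bigr).
\]
\end{lemma}

\begin{proof}
Write $\Delta_b\varphi=\varphi(\omega)-\varphi(\omega^b)$, and put
\[
 h=\int_0^1(N_\rho g-\E g)\frac{d\rho}{\rho}=\sum_{T\ne\emptyset}\frac{g_T}{|T|}.
\]
By \eqref{resample}, $\sum_b\E[\Delta_bh\,\Delta_bg]=2\Var g$.

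Fix $\omega$ and $\rho\in(0,1)$, and let $y$ be the random point in the definition of $N_\rho g(\omega)$. Its coordinates are independent. Put $e_b(z)=\E[g(y)\mid y_b=z]$. If the resampled coordinate of $\omega^b$ is $z$, then
\[
 \Delta_bN_\rho g=\rho\bigl(e_b(\omega_b)-e_b(z)\bigr).
\]
In particular $|\Delta_bh|\le1$. Of two independent copies of $y_b$, exactly one is resampled with probability $2\rho(1-\rho)$. Hence
\[
 \Var e_b(y_b)\ge\rho(1-\rho)\,\E_z\bigl(e_b(\omega_b)-e_b(z)\bigr)^2 .
\]
By orthogonality, $\sum_b\Var e_b(y_b)\le\Var g(y)\le1/4$. Therefore $\sum_b\E_z(\Delta_bN_\rho g)^2\le\rho/(4(1-\rho))$. Minkowski's inequality gives, for every $\omega$,
\begin{equation}\label{gradient}
 \Bigl(\sum_b\E_z(\Delta_bh)^2\Bigr)^{1/2}\le\int_0^1\frac{d\rho}{2\sqrt{\rho(1-\rho)}}=\frac\pi2\le2 .
\end{equation}
Since the pair $(\omega,\omega^b)$ is exchangeable and $|\Delta_bh|\le1$,
\[
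 2\Var g\le2\sum_b\E\bigl[1_W(\omega)\,|\Delta_bh|\,|\Delta_bg|\bigr]+\sum_b\P\bigl(\Delta_bg\ne0,\ \omega\notin W,\ \omega^b\notin W\bigr).
\]
Apply the Cauchy--Schwarz inequality and \eqref{gradient} to the first sum.
\end{proof}

\subsection{A hypercontractive inequality}

We need a bound that does not deteriorate when some votes are very unlikely. It follows the classical pattern in which a spectral gap and a crude norm bound are combined into hypercontractivity. We use the inequality
\begin{equation}\label{convexity}
 (\E\varphi)^2+(q-1)\|\varphi-\E\varphi\|_q^2\le\|\varphi\|_q^2\qquad(1<q\le2),
\end{equation}
which holds for real functions on any probability space. It is the commutative case of the main theorem of \cite{RX16}.

\begin{lemma}\label{hyper}
There is an absolute constant $c_0\in(0,1/2)$ such that the following holds for all $k\ge2$, with $\gamma=c_0/\log k$. Let $Y$ and $Y'$ be random variables with at most $2k$ values each and with distributions $p$ and $p'$. Suppose that
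\begin{enumerate}
\item[(i)] $\Var\E[\varphi(Y)\mid Y']\le\frac{63}{64}\Var\varphi(Y)$ for all real functions $\varphi$, and
\item[(ii)] $\P(Y=a,Y'=a')\le9k^{3/2}\bigl(p(a)p'(a')\bigr)^{3/4}$ for all $a$ and $a'$.
\end{enumerate}
Take finitely many independent copies of the pair $(Y,Y')$. If the event $E$ depends only on the copies of $Y$, and $E'$ only on the copies of $Y'$, then
\[
 \P(E\cap E')\le\bigl(\P(E)\P(E')\bigr)^{(1+\gamma)/2}.
\]
\end{lemma}

\begin{proof}
Consider the operator $\varphi\mapsto\E[\varphi(Y)\mid Y']-\E\varphi(Y)$. By (i), its norm from $L^2$ to $L^2$ is at most $\rho_0=\sqrt{63/64}$. Since $|\varphi(a)|p(a)^{3/4}\le\|\varphi\|_{4/3}$, condition (ii) gives
\[
 |\Cov(\varphi(Y),\chi(Y'))|\le(36k^{7/2}+1)\|\varphi\|_{4/3}\|\chi\|_{4/3}.
\]
So its norm from $L^{4/3}$ to $L^4$ is at most $k^9$. Both bounds also hold for complex functions. Let $q=2/(1+\gamma)$, with conjugate exponent $q'$. By the Riesz--Thorin theorem, the norm from $L^q$ to $L^{q'}$ is at most
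\[
 \rho_0^{1-2\gamma}k^{18\gamma}\le\rho_0^{1-2c_0}2^{18c_0}\le\frac{1-c_0}{1+c_0}\le q-1,
\]
provided that $c_0$ is small enough. For non-negative $\varphi$ and $\chi$ we obtain
\[
 \E[\varphi(Y)\chi(Y')]\le\E\varphi\,\E\chi+(q-1)\|\varphi-\E\varphi\|_q\|\chi-\E\chi\|_q\le\|\varphi\|_q\|\chi\|_q ,
\]
by the Cauchy--Schwarz inequality and \eqref{convexity}.

The inequality between the outer terms extends to several copies by induction. Condition on the last pair, use the induction hypothesis, and apply the case of one copy to the functions $a\mapsto\|\varphi(\cdot,a)\|_q$ and $a'\mapsto\|\chi(\cdot,a')\|_q$. The lemma is the case of indicator functions.
\end{proof}

\section{A random ranking}\label{ranking}

Call a family of $k$-split menus \emph{$\kappa$-separated} if there is a partition $X=X^0\cup X^1$ such that, for $\nu=0,1$, every member satisfies $S^\nu\subseteq X^\nu$, and any two distinct members share at most $\kappa k$ elements of $X^\nu$.

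\begin{lemma}\label{random}
Let $k,r\ge2$ and $0<\kappa\le1/2$, and put $\alpha=(16kr)^{-1/(1-\kappa)}$. Let $S_1,\dots,S_r$ be a $\kappa$-separated family of $k$-split menus. Let $t_1,\dots,t_r\in(0,1/2]$ differ pairwise by at most $\alpha^2$, and let $0<\varepsilon\le\alpha/8$. Then there is a random ranking, carrying at most one random mark from $\{1,\dots,r\}$, whose votes $Y_1,\dots,Y_r$ on these menus have the following properties.
\begin{enumerate}
\item[(a)] $Y_j$ has distribution $p_{t_j}$ on $S_j$.
\item[(b)] The event that the mark is $j$ has probability $\varepsilon$ and is independent of $Y_j$. On this event, the ranking can be changed so that the vote on $S_j$ becomes any prescribed element of $S_j$ and the other $r-1$ votes stay the same.
\item[(c)] For $j\ne l$, the pair $(Y_j,Y_l)$ satisfies conditions (i) and (ii) of Lemma~\ref{hyper}.
\end{enumerate}
\end{lemma}

\begin{proof}
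Let $t=\min_jt_j$ and define $\sigma\ge0$ by $e^{-k\sigma}=2t$. Give the alternatives independent arrival times $\tau_a$. For $a\in X^0$ the time is exponential with rate $1$. For $a\in X^1$ it is $\sigma$ plus such an exponential. Rank earlier arrivals higher, and call the resulting votes the \emph{initial votes}. Write $\tau(Z)=\min_{a\in Z}\tau_a$. Then
\[
 \P(\tau(S_j)>v)=e^{-\Lambda(v)},\qquad\Lambda(v)=kv+k\max(v-\sigma,0).
\]
Since exponential times are memoryless, the following holds for every $v\ge0$.
\begin{equation}\label{memory}
 \text{Given $\tau(S_j)>v$, the initial vote on $S_j$ has distribution $p_{t(v)}$.}
\end{equation}
Here $t(v)=\frac12e^{-k\max(\sigma-v,0)}$, so that $t=t(0)\le t(v)\le1/2$.

\textit{Construction and properties (a) and (b).} Define $u$ by $e^{-\Lambda(u)}=\alpha$. For $l\ne j$, the set $S_l\setminus S_j$ has at least $(1-\kappa)k$ elements on each side. Hence
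\[
 \P(\tau(S_l\setminus S_j)>u)\le\alpha^{1-\kappa}=\frac1{16kr}.
\]
Let $U_j$ be the event that $\tau(S_l\setminus S_j)\le u$ for all $l\ne j$. It depends only on the times outside $S_j$, and $\P(U_j)\ge1-1/(16k)$. Put $E_j=U_j\cap\{\tau(S_j)>u\}$. The events $E_j$ are disjoint, and $\P(E_j)\ge\alpha/2$. On $E_j$, the votes on the other menus are all ranked above the whole of $S_j$. Permuting the elements of $S_j$ among their positions therefore leaves those votes unchanged.

By \eqref{memory}, with probability at least $\alpha/4$ the event $E_j$ occurs and the initial vote on $S_j$ lies in $S_j^0$. Use an independent coin to select a subevent $M_j$ of this event with probability $t_j-t\le\alpha^2$. On $M_j$, permute $S_j$ so that the vote becomes an independent uniform element of $S_j^1$. This defines the final ranking. Given $M_j$, the initial vote is uniform on $S_j^0$, so (a) holds. Moreover,
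\[
 \P(E_j,\ Y_j=a)\ge
 \begin{cases}
 (\alpha/4-\alpha^2)/k&\text{if }a\in S_j^0,\\
 (\alpha t/2+t_j-t)/k&\text{if }a\in S_j^1.
 \end{cases}
\]
In both cases this is at least $\varepsilon p_{t_j}(a)$. With a further coin, give the mark $j$ on a subevent of $E_j\cap\{Y_j=a\}$ of probability exactly $\varepsilon p_{t_j}(a)$, for each $a\in S_j$. This gives (b).

\textit{Condition (i).} Fix $j\ne l$ and $a'\in S_l^0\setminus S_j$. We claim that
\begin{equation}\label{minor}
 \P(Y_j=a,\ Y_l=a')\ge\frac{p_{t_j}(a)}{32k}\qquad\text{for all }a\in S_j.
\end{equation}
Let $G$ be the event that $a'$ arrives first in $S_j\cup S_l$ and $\tau_{a'}\le u$. Every time exceeds $v$ with probability at least $e^{-v}$, and $e^{-4ku}\le\alpha^2$. Hence $\P(G)\ge\int_0^ue^{-4kv}\,dv\ge1/(8k)$. On $G$ the event $E_l$ fails, so $Y_l=a'$. Given $G$ and $\tau_{a'}=v$, the times in $S_j$ are conditioned only on $\tau(S_j)>v$, so \eqref{memory} applies.

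For $a\in S_j^0$, the left side of \eqref{minor} is therefore at least $1/(16k^2)-\P(M_j)\ge1/(32k^2)$, as required. For $a\in S_j^1$, the event that $G$ occurs and the initial vote on $S_j$ is $a$ contributes at least $t/(8k^2)$. A disjoint contribution comes from $M_j$. Let $G'\supseteq G$ be the event that $a'$ arrives first in $S_l\setminus S_j$ and $\tau_{a'}\le u$. It depends only on the times outside $S_j$, so
\[
 \P(G'\cap M_j)=\P(G'\mid U_j)\,\P(M_j)\ge\Bigl(\frac1{8k}-\frac1{16k}\Bigr)(t_j-t).
\]
On $G'\cap M_j$ we have $Y_l=a'$, and $Y_j=a$ with conditional probability $1/k$. The two contributions add up to at least $t_j/(16k^2)$, which proves \eqref{minor}.

There are at least $k/2$ choices for $a'$. So for all real functions $\varphi$ and $\chi$,
\[
 \E\bigl(\varphi(Y_j)-\chi(Y_l)\bigr)^2\ge\sum_{a'\in S_l^0\setminus S_j}\frac1{32k}\sum_{a\in S_j}p_{t_j}(a)\bigl(\varphi(a)-\chi(a')\bigr)^2\ge\frac1{64}\Var\varphi(Y_j).
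\]
Taking $\chi(Y_l)=\E[\varphi(Y_j)\mid Y_l]$ gives (i).

\textit{Condition (ii).} We first bound the probability that $Y_j$ and $Y_l$ both lie in $X^1$. Outside $M_j\cup M_l$, this requires that no element of $S_j^0\cup S_l^0$ arrives before $\sigma$. That has probability at most $e^{-3k\sigma/2}=(2t)^{3/2}$. On $M_j$, the vote $Y_l$ arrives by time $u$, so it can lie in $X^1$ only if $\sigma\le u$. In that case $2t\ge e^{-ku}\ge\alpha$, and hence $\P(M_j)\le\alpha^2\le(2t)^{3/2}$. The same applies to $M_l$. Altogether,
\[
 \P(Y_j\in X^1,\ Y_l\in X^1)\le3(2t)^{3/2}\le9(t_jt_l)^{3/4}.
\]
It follows that, for all $\nu,\nu'\in\{0,1\}$,
\[
 \P(Y_j\in X^\nu,\ Y_l\in X^{\nu'})\le9\bigl(\P(Y_j\in X^\nu)\,\P(Y_l\in X^{\nu'})\bigr)^{3/4},
\]
because in the three other cases one of the two probabilities on the right is at least $1/2$. The probability of a side is $k$ times that of each of its elements, so (ii) follows.
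\end{proof}

\section{Proofs for Section~\ref{results}}\label{proofs}

\subsection{Finding a committee}

For $k\ge2$ let $\gamma$ be as in Lemma~\ref{hyper}, and put
\[
 A=\lceil45/\gamma\rceil,\qquad\kappa=\frac1{2A}.
\]
Thus $A\ge45$ and $A=O(\log k)$.

\begin{proposition}\label{committee}
There is an absolute constant $m_0$ with the following property. Let $F$ be a Paretian aggregator on $m\ge m_0$ alternatives, let $H=H(F)$, and let $2\le k\le m/2$. Every $\kappa$-separated family of at least $H^{4A}$ $k$-split menus has a member at which some individual has power at least $H^{-4A}$.
\end{proposition}

\begin{proof}
The unanimous profiles give $m!$ different choice functions. So $H\ge m\ge2k$, and we may assume that $H$ exceeds any given absolute constant. Put
\[
 r=H^A,\qquad B=H^{A+4},\qquad\varepsilon=1/B,\qquad I=H^6,\qquad s=H^{16}.
\]
Since $1/(1-\kappa)\le1+1/A$, the number $\alpha$ of Lemma~\ref{random} satisfies $1/\alpha\le(16k)^2r^{1+1/A}\le64H^3r$. Hence $\varepsilon\le\alpha/8$.

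\medskip\noindent\textit{Step 1: Contested menus.} At each split menu, $\E_tg$ is continuous in $t$. By the Pareto condition it is $0$ at $t=0$ and $1$ at $t=1$. For each member of the family choose $t\in(0,1)$ with $\E_tg=1/2$. Divide $[0,1]$ into $2B^2$ intervals of equal length. Since $H^{4A}\ge2B^2r$, there are $r$ members $S_1,\dots,S_r$ whose values $t_1,\dots,t_r$ lie in one interval. The point $1/2$ is a division point, and exchanging the names of the two sides does not affect power. So we may assume that all $t_j\le1/2$.

Draw $n$ independent marked rankings from Lemma~\ref{random}, one for each individual. Let $g_j$ be the outcome function of $S_j$, which we also regard as a function of this random profile. Then $\E g_j=1/2$.

\medskip\noindent\textit{Step 2: Stability.} Let $D_j$ be the set of individuals with mark $j$. Call $j$ \emph{open} if some change of the votes of $D_j$ on $S_j$ changes $g_j$. The sets $D_j$ are disjoint. By Lemma~\ref{random}(b), the outcomes at the open indices can therefore be set independently of each other by changing the profile. So at most $H$ indices are open at any profile, and $\sum_j\P(j\text{ is open})\le H$. Consequently at least $r/2\ge s$ indices are open with probability at most $2H/r\le I/B$. Renumber so that $1,\dots,s$ are among them.

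By Lemma~\ref{random}(b), $D_j$ is independent of the votes on $S_j$. For $j\le s$ we have thus shown the following.
\begin{quote}
$(*)$ Let the votes on $S_j$ be independent with distribution $p_{t_j}$. Let $D$ contain each individual with probability $\varepsilon$, independently of the other individuals and of the votes. Then, with probability at least $1-I/B$, no change of the votes of $D$ changes $g_j$.
\end{quote}

\noindent\textit{Step 3: The committee.} For $j\le s$ put $v_j(T)=\E[(g_j)_T^2]$. For $Q\subseteq[n]$ let $\beta_j(Q)$ be the probability that $g_j$ changes when the individuals in $Q$ are resampled. By \eqref{resample},
\[
 \beta_j(Q)=2\sum_{T\cap Q\ne\emptyset}v_j(T).
\]
Statement $(*)$ gives $\E\beta_j(D)\le I/B$. The set $D$ meets $T$ with probability $1-(1-\varepsilon)^{|T|}\ge\frac12\min(|T|/B,1)$. Hence
\[
 \sum_Tv_j(T)\min(|T|,B)\le I .
\]
Put $\iota_j(i)=\sum_{T\ni i,\,|T|\le B}v_j(T)$. The last inequality implies
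\begin{equation}\label{influence}
 \sum_i\iota_j(i)\le I\qquad\text{and}\qquad\beta_j(Q)\le\frac{2I}B+2\sum_{i\in Q}\iota_j(i).
\end{equation}
Let $J$ be the set of individuals $i$ such that $\iota_j(i)>1/B$ for some $j\le s$. Then $|J|\le sIB=H^{22}B$.

We divide the other individuals into random blocks, as is done in junta testing \cite{FKRSS04}. Assign each individual outside $J$ independently and uniformly to one of $B$ blocks $Q_1,\dots,Q_B$. For $j\le s$ and each $b$,
\[
 \E\Bigl(\sum_{i\in Q_b}\iota_j(i)\Bigr)^2\le\frac1B\sum_{i\notin J}\iota_j(i)^2+\frac{I^2}{B^2}\le\frac{2I^2}{B^2}.
\]
With \eqref{influence} this gives $\E\beta_j(Q_b)^2\le25I^2/B^2$. Put $\beta_b=\max_{j\le s}\beta_j(Q_b)$. We can fix a partition for which the average of $\beta_b^2$ over the blocks is at most $25sI^2/B^2=(5H^{14}/B)^2$. The inequality between power means, together with $B^\gamma\ge H^{45}$, gives
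\begin{equation}\label{blocks}
 \sum_b\beta_b\le5H^{14}\qquad\text{and}\qquad\sum_b\beta_b^{1+\gamma}\le(5H^{14})^{1+\gamma}B^{-\gamma}\le25H^{-17}.
\end{equation}

\medskip\noindent\textit{Step 4: The committee predicts an outcome.} The vector $(g_1,\dots,g_s)$ is determined by a member of $\class(F)$, so its entropy is at most $H$ bits. By the chain rule there is $j\le s$ such that the entropy of $g_j$ given $g_1,\dots,g_{j-1}$ is at most $H/s$. Guess $g_j$ by its most likely value given $g_1,\dots,g_{j-1}$, and let $W$ be the event that the guess is wrong. The binary entropy of $p$ is at least $\min(p,1-p)$, so $\P(W)\le H/s=H^{-15}$.

Suppose that resampling a block $Q_b$ changes $g_j$ and that neither the old nor the new profile lies in $W$. Then the guess changes too, so some $g_l$ with $l<j$ changes. The two profiles together consist of $n+|Q_b|$ independent rankings. Whether $g_j$ changes depends only on their votes on $S_j$, and whether $g_l$ changes depends only on their votes on $S_l$. By Lemmas~\ref{random}(c) and~\ref{hyper}, both change with probability at most $\beta_b^{1+\gamma}$. The supposed event therefore has probability at most $s\beta_b^{1+\gamma}$.

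Now fix the marked rankings of $J$, and apply Lemma~\ref{iso} to $g_j$ and the corresponding section of $W$, with the blocks as coordinates. Average over the marked rankings of $J$, using the Cauchy--Schwarz inequality for the square root. Since $g_j$ depends on these rankings only through their votes $x_J$ on $S_j$, we obtain from \eqref{blocks} that
\[
 \E_{t_j}\Var_{t_j}(g_j\mid x_J)\le2\bigl(H^{-15}\cdot5H^{14}\bigr)^{1/2}+25sH^{-17}=2\sqrt{5/H}+25/H\le\frac1{200}.
\]
Let $\varphi(x_J)$ be the most likely value of $g_j$ given $x_J$. Since $\min(p,1-p)\le2p(1-p)$, we have $\P_{t_j}(g_j\ne\varphi)\le1/100$.

\medskip\noindent\textit{Step 5: From prediction to power.} Put $\lambda=1/(H^{23}B)$ and let $t\in[t_j,t_j+\lambda]$. Start with independent votes of distribution $p_{t_j}$. Let each individual independently, with probability $(t-t_j)/(1-t_j)\le2\lambda\le\varepsilon$, replace her vote by a uniform element of $S_j^1$. The new votes are independent with distribution $p_t$.

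The set of individuals who replace their votes can be coupled to lie within the set $D$ of $(*)$. So $g_j$ changes with probability at most $I/B\le1/H$. The vector $x_J$ changes with probability at most $2\lambda|J|\le2/H$. Hence $|\E_tg_j-1/2|\le1/H$ and $\P_t(g_j\ne\varphi)\le1/100+3/H$. It follows that
\[
 \Var_t\bigl(\E_t[g_j\mid x_J]\bigr)\ge\Var_tg_j-\E_t(g_j-\varphi)^2\ge\frac15 .
\]
Thus $w(J)\ge\lambda/5$ at the split menu $S_j$. By Proposition~\ref{power}, some member of $J$ has power at least
\[
 \frac\lambda{5|J|}\ge\frac1{5H^{45}B^2}=\frac1{5H^{2A+53}}\ge H^{-4A}.\qedhere
\]
\end{proof}

\subsection{Theorem~\ref{main}}

Choose $C\ge m_0$ such that $8eA\le C\log k$ for all $k\ge2$. We may assume that $m>Ck\log k$, since otherwise the bound in the theorem is at least $1$.

We construct a separated family by the greedy argument of Gilbert and Varshamov. Put $L=\lfloor m/(2k)\rfloor\ge m/(4k)$ and identify $\{0,1\}\times[k]\times[L]$ with a subset of $X$. Each word $z\in[L]^k$ defines a $k$-split menu with sides $S^\nu=\{(\nu,i,z_i):i\in[k]\}$. Let $\ell=\lfloor\kappa k\rfloor+1\le k$. At most $\binom k\ell L^{k-\ell}$ words agree with a given word in $\ell$ or more positions. Choosing words one at a time therefore gives a $\kappa$-separated family of size
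\[
 M\ge\frac{L^\ell}{\binom k\ell}\ge\Bigl(\frac{L\ell}{ek}\Bigr)^\ell\ge\Bigl(\frac m{8eAk}\Bigr)^\ell\ge\Bigl(\frac m{Ck\log k}\Bigr)^{k/(C\log k)} .
\]

Call a split menu \emph{diffuse} if every individual has power less than $H^{-4A}$ at it. The image of our family under any permutation of $X$ is again $\kappa$-separated, and so is each of its subfamilies. By Proposition~\ref{committee}, this image has fewer than $H^{4A}$ diffuse members. Under a uniformly random permutation, each member becomes a uniformly random $k$-split menu. So the fraction of diffuse $k$-split menus is at most $H^{4A}/M$. The theorem follows because $4A\le C\log k$.\qed

\subsection{Theorem~\ref{kalai} and the corollaries}

\begin{proof}[Proof of Theorem~\ref{kalai}]
By learnability there is a constant $d$ such that $H(F_m)\le m^d$ for all large $m$. Fix $k$ with $k/(C\log k)\ge dC\log k+2$, and put $c=dC\log k$. Then $H^{-C\log k}\ge m^{-c}$, and the exceptional fraction in Theorem~\ref{main} is $O(m^{-2})$.
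\end{proof}

\begin{proof}[Proof of Corollary~\ref{symmetric}]
There are $(m!)^n$ profiles, so $H\le\lceil nm\log m\rceil$. This gives learnability when $n(m)$ is polynomially bounded. Conversely, if the sequence is learnable, then Theorem~\ref{kalai} and Proposition~\ref{power} give $m^{-c}\le1/n(m)$ for all large $m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{large}]
Let $m$ be large and put $k=\lfloor m/(2C\log m)\rfloor$, so that $Ck\log k\le m/2$. If $H^{-C\log k}\le2^{-m}$, then $H\ge2^{m/(C\log k)}$. Otherwise the fraction in Theorem~\ref{main} equals $1$, which gives $H^{C\log k}\ge2^{k/(C\log k)}$. In both cases $H\ge2^{\Omega(m/\log^3m)}$, and $\Omega(H/m)$ examples are necessary. The last sentence of the corollary follows from Proposition~\ref{power}.
\end{proof}

\end{document}
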